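\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\dtv}{\mathsf{d}_n}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\Sk}{\mathcal{S}}
\newcommand{\Iso}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Cutoff profile of the edge parities of random walk on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Markov chain that records the position of a lazy random walk on $(\Z/n\Z)^d$ together with the parity of the number of times it has crossed each edge. This is random walk on the mod $2$ homology cover of the torus, and it is also the worm chain for the Ising model at zero temperature. We prove that it has cutoff in every dimension $d\ge2$. For $d\ge3$ we find the location, the window and the limit profile.

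In contrast with lamplighter chains, the recorded bits are a function of the path, and there is no extra randomness to exploit. We condition on the walk at a sparse set of times and estimate all Fourier coefficients of the parities through signed transition probabilities.
\end{abstract}

\tableofcontents

\section{Introduction and outline of proof}

\subsection{Introduction}

Run a random walk on a discrete torus, and colour an edge whenever it has been crossed an odd number of times. Every vertex meets an even number of coloured edges, except possibly the starting point and the current position. We ask how long it takes before the coloured set looks uniformly random subject to this constraint.

To state the results, let $V=(\Z/n\Z)^d$, let $N=n^d$, and let $E$ be the set of the $dN$ nearest neighbour edges. Let $X$ be simple random walk on $V$, started at $0$, which stays put with probability $1/2$ at each step. Write $\omega_t\subset E$ for the set of edges crossed an odd number of times by time $t$. Then $(X_t,\omega_t)$ is a Markov chain on
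\[
\Omega=\{(x,\omega):\ \text{the vertices of odd degree in $\omega$ form the set }\{0\}\sd\{x\}\}.
\]
Its stationary law is the uniform measure $\nu$. We write $\dtv(t)$ for the total variation distance between the law of $(X_t,\omega_t)$ and $\nu$. The chain is transitive, so the choice of initial state does not matter. For $d\ge3$, let $G$ be the expected number of visits to the origin, counting time zero, of ordinary simple random walk on $\Z^d$. Let $\Phi$ be the standard normal distribution function.

\begin{theorem}\label{thm:main}
Let $d\ge3$ and $s\in\R$, and put
\begin{equation}\label{eq:t}
t=\Big\lfloor (2G+d-1)\,N\,\big(\tfrac12\log(dN)+s\big)\Big\rfloor .
\end{equation}
Then
\[
\lim_{n\to\infty}\dtv(t)=2\Phi\big(e^{-s}/2\big)-1 .
\]
\end{theorem}

\begin{theorem}\label{thm:planar}
Let $d=2$ and $t_*=\frac8\pi n^2(\log n)^2$. For every $\eps\in(0,1)$, as $n\to\infty$,
\[
\dtv(\lfloor(1-\eps)t_*\rfloor)\to1,\qquad \dtv(\lfloor(1+\eps)t_*\rfloor)\to0 .
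\]
\end{theorem}

The chain arises in two settings. First, $\Omega$ is the vertex set of the mod $2$ homology cover of the torus graph, a construction used for example in \cite{AGS}. Second, suppose that steps are accepted according to the Metropolis rule for the weight $(\tanh\beta)^{|\omega|}$. One then obtains the worm algorithm of Prokof'ev and Svistunov \cite{PS} for the Ising model at inverse temperature $\beta$, with one end of the worm pinned. Our chain is the case $\beta=\infty$. Collevecchio, Garoni, Hyndman and Tokarev \cite{CGHT} proved a polynomial upper bound on the mixing time of the worm algorithm on general graphs. We know of no temperature at which the asymptotics of its mixing time on the torus have been found. The theorems above settle this question at zero temperature. We do not treat positive temperature, and we do not identify the window when $d=2$.

The closest earlier results concern lamplighter chains, in which the walker replaces the bit at each vertex it visits by an independent fair bit. Their mixing was studied by H\"aggstr\"om and Jonasson \cite{HJ}. Peres and Revelle \cite{PR} proved cutoff at the cover time on the two-dimensional torus. Miller and Peres \cite{MP} proved cutoff at half the cover time for $d\ge3$, and the intermediate thin tori were treated in \cite{DDMP}. These results locate the cutoff but do not give its shape. Their proofs use the fact that the bits are independent and fair on the visited set, given the path. For our chain the path determines the bits.

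This difference changes the answer. The lamplighter rule would suggest that the chain mixes when about $\sqrt N$ edges remain uncrossed. In fact it mixes earlier, because the even parity of the uncrossed edges is partly offset by the edges crossed exactly once. For $d=3$, the expected number of uncrossed edges at time \eqref{eq:t} is roughly $N^{0.69}$; see the remark in Section~\ref{sec:ground}.

Several ingredients of the proof have precedents. Signed transition weights are a standard way to record parities. They are used for loop-erased walk in \cite{Lawler,BLV}, and twisted matrices are used to count walks in homology classes of a fixed graph in \cite{Luo}. Discarding rare, badly covered regions before computing a second moment is an idea from \cite{MP}. Finding a profile by approximating the density in Fourier space goes back to the work of Diaconis, Graham and Morrison on the hypercube \cite{DGM}, where the same profile appears; see also \cite{Teyssier}.

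\subsection{Notation and set-up}\label{sec:notation}

We assume $d\ge3$ except in Section~\ref{sec:planar}. We fix $s$, let $t$ be as in \eqref{eq:t}, and take $n$ large. Unless stated otherwise, constants may depend on $d$, $s$ and the fixed parameters $\eps,K,M$ introduced below.

\begin{itemize}
\item $P$ is the transition matrix of $X$, and $p_j(x,y)=P^j(x,y)$. Inner products and norms of functions on $V$ refer to counting measure.

\item A \emph{plaquette} is a unit square of the torus. Distances between vertices, edges and plaquettes are $\ell^\infty$ distances between their centres. A set is \emph{$r$-connected} if it is connected when elements at distance at most $r$ are joined. The number of $r$-connected sets of $j$ plaquettes is at most $N(Cr^d)^j$.

\item For $A\subset E$, put $\chi_A(\omega)=(-1)^{|A\cap\omega|}$. A \emph{cut} is the edge boundary of a set of vertices. Two sets $A,A'$ are \emph{equivalent} if $A\sd A'$ is a cut.

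\item Let $\nu_x$ be the uniform measure on $\{\omega:(x,\omega)\in\Omega\}$. This set is a coset of the cycle space, whose annihilator is the space of cuts. So $\chi_A$ is constant on it if $A$ is a cut, and has $\nu_x$-mean zero otherwise. Choosing one $A$ from each equivalence class gives an orthonormal basis $(\chi_A)$ of $L^2(\nu_x)$.

\item $F(A)$ is the set of plaquettes that contain an odd number of edges of $A$. It depends only on the class of $A$, and $F(A\sd A')=F(A)\sd F(A')$. We write $F(e)$ and $\chi_e$ when $A=\{e\}$.

\item The $i$th \emph{seam} consists of the edges joining $\{x_i=n-1\}$ to $\{x_i=0\}$. The letter $\zeta$ denotes one of the $2^d$ unions of seams. If $F(A)=\emptyset$, then $A$ is equivalent to exactly one $\zeta$.

\item We set
\[
\kappa=\frac1{2G+d-1},\qquad b=\frac{e^{-s}}{\sqrt{dN}},\qquad f_*(\omega)=\prod_{e\in E}\big(1+b\chi_e(\omega)\big).
\]
Note that $e^{-\kappa t/N}=(1+o(1))b$.
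\end{itemize}

Theorem~\ref{thm:main} follows from a description of the law at time $t$.

\begin{theorem}\label{thm:density}
The total variation distance between the law of $(X_t,\omega_t)$ and the measure $f_*\nu$ tends to $0$.
\end{theorem}

To deduce Theorem~\ref{thm:main}, we use the following estimate, proved in Section~\ref{sec:cuts}: if $z=O(N^{-1/2})$, then
\begin{equation}\label{eq:cuts}
\sum_{A\text{ a nonempty cut}}|z|^{|A|}\longrightarrow0 .
\end{equation}
Put $\xi=(dN)^{-1/2}\sum_e\chi_e$. For real $u$, write $e^{iu\xi}=\prod_e(\cos u'+i\chi_e\sin u')$ with $u'=u/\sqrt{dN}$, and expand the product. Only cuts contribute to the mean, so \eqref{eq:cuts} gives $\nu(e^{iu\xi})\to e^{-u^2/2}$. Expanding $f_*^2=\prod_e(1+b^2+2b\chi_e)$ in the same way shows that $\nu_x(f_*^2)$ is bounded, uniformly in $x$. Finally,
\[
f_*=(1-b^2)^{dN/2}\exp\big(\sqrt{dN}\,\operatorname{artanh}(b)\,\xi\big).
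\]
Hence, under $\nu$, the variables $f_*$ are uniformly integrable and converge in law to $\exp(\theta Z-\theta^2/2)$, where $\theta=e^{-s}$ and $Z$ is standard normal. It follows that $\frac12\nu(|f_*-1|)\to2\Phi(\theta/2)-1$, which is Theorem~\ref{thm:main}.

\subsection{Outline of proof and the signed weights}\label{sec:outline}

For $A\subset E$, let $P_A$ be the matrix obtained from $P$ by changing the sign of the entries that correspond to edges of $A$. It is symmetric, with spectrum in $[0,1]$. The quotient $P_A^j(x,y)/p_j(x,y)$ is the mean of $\chi_A$ over a $j$-step bridge from $x$ to $y$. Let $\lambda(A)$ be the smallest eigenvalue of $I-P_A$. The first of our three main estimates says that single edges give the slowest modes, by a definite margin.

\begin{theorem}\label{thm:ground}
There is $\delta=\delta(d)>0$ such that the following hold for large $n$.
\begin{enumerate}
\item[(i)] For every edge $e$, $N\lambda(e)=\kappa+O(n^{-1/2})$.
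\item[(ii)] If $A$ is not a cut, then $\lambda(A)\ge\lambda(e)$.
\item[(iii)] If $A$ is neither a cut nor equivalent to a single edge, then $N\lambda(A)\ge(1+\delta)\kappa$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Section~\ref{sec:ground}.
\end{proof}

These eigenvalues cannot simply be summed over all classes. There are exponentially many classes, and rare paths that avoid a large region would dominate the sum. We therefore condition on a skeleton of the path. Let $\tau$ be an even integer nearest to $\exp(\sqrt{\log N})$. Thus $\tau=N^{o(1)}$, while every positive power of $\tau$ grows faster than $\log N$. Put
\[
m=\Big\lfloor\frac{t-n^2\log n}{\tau}\Big\rfloor,\qquad Y_k=X_{k\tau},\qquad r_A(x,y)=\frac{P_A^\tau(x,y)}{p_\tau(x,y)} .
\]
We call the part of the path between times $k\tau$ and $(k+1)\tau$ the $k$th \emph{block}. Note that $n^2\log n\le t-m\tau=o(N)$.

\begin{theorem}\label{thm:bridges}
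Let $b_e=\prod_{0\le k<m}r_e(Y_k,Y_{k+1})$.
\begin{enumerate}
\item[(i)] With probability tending to $1$, we have $\max_e|b_e|\le2b$ and $\sum_e(b_e-b)^2=o(1)$.
\item[(ii)] Fix $\eps\in(0,1)$ and $M\ge1$. Suppose $|A|\le M$ and $F(A)\ne\emptyset$. Outside an event of probability at most $N^{-3}$,
\[
\prod_{\lfloor\eps m\rfloor\le k<m}|r_A(Y_k,Y_{k+1})|\le N^{-(1-\eps)/2+o(1)} .
\]
If $F(A)$ is not of the form $F(e)$, the exponent can be replaced by $-(1-\eps)(1+\delta)/2+o(1)$. The $o(1)$ terms are deterministic and uniform in $A$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Section~\ref{sec:bridges}.
\end{proof}

Sets $A$ for which $F(A)$ is locally dense are handled by an exact cancellation. Call a plaquette \emph{active at time $T$} if $X_{2j}$ and $X_{2j+2}$ are opposite corners of it for some $j$ with $2j+2\le T$. Given the positions at even times, the walk chooses between the two routes around such a plaquette by an independent fair coin. If the plaquette belongs to $F(A)$, the two routes give opposite values of $\chi_A$, so the conditional mean of $\chi_A$ is zero.

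\begin{theorem}\label{thm:active}
There is $c=c(d)>0$ such that the following holds for each fixed $K$ and all large $n$. For any $K$ distinct plaquettes and any $T\ge N$, the probability that none of them is active at time $T$ is at most $\exp(-cK^{1-2/d}T/N)$.
\end{theorem}
\begin{proof}
See Section~\ref{sec:active}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}, assuming Theorems~\ref{thm:bridges} and \ref{thm:active}]
Fix $\eps\in(0,1/4)$ with $(1-\eps)(1+\delta)>1$, and put $T=\lfloor\eps m\rfloor\tau$. By Theorem~\ref{thm:active}, we can fix $K\ge2d$ so that any $K+1$ given plaquettes are all inactive at time $T$ with probability at most $N^{-4}$. Let $B$ be the union of all $4\tau$-connected sets of $K+1$ plaquettes that are inactive at time $T$. There are $N^{1+o(1)}$ candidates for such a set, so
\begin{equation}\label{eq:B}
\Prob(B\ne\emptyset)\le N^{-2}.
\end{equation}

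Let $\omega'$ be obtained from $\omega_t$ by adding, mod $2$, the boundaries of a uniformly random subset of $B$. By \eqref{eq:B}, we may replace $\omega_t$ by $\omega'$. Let $\Sk$ be the $\sigma$-field generated by $Y_0,\dots,Y_m$ and $X_t$. Let $f$ be the conditional density of $\omega'$ given $\Sk$, with respect to $\nu_{X_t}$. The law of $X_t$ is asymptotically uniform, and $\nu_x(f_*^2)$ is bounded. It therefore suffices to show that $\|f-f_*\|_{L^2(\nu_{X_t})}\to0$ in probability. The Fourier coefficients of $f$ are
\[
\hat f(A)=\E\big[\chi_A(\omega_t)\,\one\{F(A)\cap B=\emptyset\}\mid\Sk\big].
\]

\medskip\noindent\emph{Step 1: large clusters.}
Call the $4\tau$-connected components of $F(A)$ \emph{clusters}. Suppose some cluster has more than $K$ plaquettes. Then it contains a $4\tau$-connected set of exactly $K+1$. Condition further on the positions at even times up to $T$, which determine $B$. If one of these $K+1$ plaquettes is active, the conditional mean of $\chi_A(\omega_t)$ is zero. If none is, they all belong to $B$. In either case the contribution vanishes, so $\hat f(A)=0$.

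\medskip\noindent\emph{Step 2: factorization.}
Now suppose all clusters have at most $K$ plaquettes. Lemma~\ref{lem:local} below assigns to each cluster $\Gamma$ a set $A_\Gamma$ with $F(A_\Gamma)=\Gamma$. It has at most $M=M(K,d)$ edges, all within distance $K+4$ of $\Gamma$. We fix one such choice for each possible $\Gamma$, taking $A_\Gamma=\{e\}$ when $\Gamma=F(e)$. The class of $A$ has a unique representative that is the symmetric difference of some $\zeta$ and the sets $A_\Gamma$. We use this representative.

Call the $13K\tau$-connected components of $F(A)$ \emph{groups}. For a group $D$, let $A_D$ be the union of the sets $A_\Gamma$ over the clusters $\Gamma\subset D$, and put
\[
w_D=\E\big[\chi_{A_D}(\omega_{m\tau})\,\one\{D\cap B=\emptyset\}\mid\Sk\big].
\]
The variable inside this expectation depends only on the blocks that start within distance $6K\tau$ of $D$. Different groups therefore involve disjoint sets of blocks. Given $\Sk$, the blocks and the last $t-m\tau$ steps are independent. Also $\chi_\zeta(\omega_{m\tau})$ is $\Sk$-measurable, because $2\tau<n$. Hence
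\begin{equation}\label{eq:factor}
\hat f(A)=\chi_\zeta(\omega_{m\tau})\,\rho(A)\prod_Dw_D ,
\end{equation}
where $\rho(A)$ is the conditional mean of $\chi_A$ over the last $t-m\tau$ steps.

\medskip\noindent\emph{Step 3: the individual factors.}
Call a group \emph{simple} if it equals $F(e)$ for some edge $e$, and then write $w_e$ for $w_D$. Call all other groups \emph{compound}. We work on the event where
\begin{itemize}
\item $\Prob(B\ne\emptyset\mid\Sk)\le N^{-1}$;
\item the conclusion of Theorem~\ref{thm:bridges}(i) holds;
\item the bounds in Theorem~\ref{thm:bridges}(ii) hold for all the $N^{1+o(1)}$ possible sets $A_\Gamma$.
\end{itemize}
By \eqref{eq:B} and Markov's inequality, this event has probability tending to $1$. On it we have $|w_e-b_e|\le N^{-1}$, so
\begin{equation}\label{eq:simple}
\max_ew_e^2=O(N^{-1}),\qquad\sum_e(w_e-b)^2=o(1).
\end{equation}

Let $D$ be a compound group with $j$ clusters. The set $B$ depends only on the blocks before time $T$, and we bound their contribution to $|w_D|$ by $1$. Each later block can reach at most one of the sets $A_\Gamma$, since distinct clusters are more than $4\tau$ apart. Thus
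\[
|w_D|\le\prod_{\Gamma\subset D}\ \prod_{\lfloor\eps m\rfloor\le k<m}|r_{A_\Gamma}(Y_k,Y_{k+1})| .
\]
The number of possible groups with $j$ clusters is at most $N^{1+j\,o(1)}$, uniformly in $j$. A compound group with one cluster is not of the form $F(e)$. By the choice of $\eps$,
\begin{equation}\label{eq:compound}
\sum_{D\text{ compound}}w_D^2\le N^{1-(1-\eps)(1+\delta)+o(1)}+\sum_{j\ge2}N^{1-j(1-\eps-o(1))}=o(1).
\end{equation}

\medskip\noindent\emph{Step 4: summation.}
By \eqref{eq:factor}, \eqref{eq:simple} and \eqref{eq:compound}, the classes with at least one compound group contribute at most
\[
2^d\prod_e(1+w_e^2)\,\Big(\prod_{D\text{ compound}}(1+w_D^2)-1\Big)=o(1)
\]
to $\sum|\hat f|^2$. The remaining classes are represented by the sets $\zeta\sd S$ with $S\in\Iso$. Here $\Iso$ is the family of sets $S\subset E$ such that the sets $F(e)$, $e\in S$, are at mutual distance greater than $13K\tau$.

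Write $w_S=\prod_{e\in S}w_e$. Let $\ell_e$ be the conditional probability that $e$ is crossed during the last $t-m\tau$ steps, so that $\sum_e\ell_e=o(N)$. We have
\[
|\rho(\zeta\sd S)-\rho(\zeta)|\le2\min\Big\{1,\sum_{e\in S}\ell_e\Big\}.
\]
Moreover $\rho(\emptyset)=1$, and $\rho(\zeta)=o(1)$ for $\zeta\ne\emptyset$ by \eqref{eq:seam} below. Therefore
\[
\sum_\zeta\sum_{S\in\Iso}\big|\hat f(\zeta\sd S)-\one\{\zeta=\emptyset\}w_S\big|^2
\le C\prod_e(1+w_e^2)\Big(o(1)+\sum_ew_e^2\ell_e\Big)=o(1).
\]
By \eqref{eq:simple}, the sums $\sum_ew_e^2$ and $\sum_ebw_e$ both tend to $e^{-2s}$. Hence
\[
\sum_{S\subset E}\big(w_S-b^{|S|}\big)^2=\prod_e(1+w_e^2)-2\prod_e(1+bw_e)+(1+b^2)^{dN}=o(1).
\]
Parseval's identity now gives $\|f-\sum_{S\in\Iso}b^{|S|}\chi_S\|_2\to0$.

Since $f_*=\sum_{S\subset E}b^{|S|}\chi_S$, it remains to bound the terms with $S\notin\Iso$. The functions $\chi_S$ and $\chi_{S'}$ are orthogonal unless $S\sd S'$ is a cut, so
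\[
\Big\|\sum_{S\notin\Iso}b^{|S|}\chi_S\Big\|_2^2\le\sum_{S\notin\Iso}b^{2|S|}+(1+b^2)^{dN}\sum_{A\text{ a nonempty cut}}(2b)^{|A|}.
\]
A set $S\notin\Iso$ contains one of $N^{1+o(1)}$ pairs of nearby edges. The first sum is therefore at most $N^{1+o(1)}b^4(1+b^2)^{dN}=o(1)$. The second term tends to zero by \eqref{eq:cuts}.
\end{proof}

\section{Preliminaries}

\subsection{Transition probabilities and the Green's function}

The eigenvalues of $P$ are indexed by $k\in\Z^d\cap(-n/2,n/2]^d$ and lie in $[0,1-c|k|^2/n^2]$. Fourier inversion gives
\begin{equation}\label{eq:heat}
|p_j(x,y)-N^{-1}|\le Cj^{-d/2}e^{-cj/n^2},\qquad j\ge1 .
\end{equation}
The matrix $P_\zeta$ is diagonalized in the same way, with $k_i$ shifted by $1/2$ in the directions of the seams of $\zeta$. Consequently, for $\zeta\ne\emptyset$, uniformly in $x$, $y$ and $j\ge n^2\log n$,
\begin{equation}\label{eq:seam}
p_j(x,y)=(1+o(1))N^{-1},\qquad P_\zeta^j(x,y)=o(N^{-1}).
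\end{equation}
Both \eqref{eq:heat} and \eqref{eq:seam} also hold for $d=2$.

Up to time $\tau$ the walk does not wrap around the torus. The local limit theorem \cite[Theorem 2.3.11]{LL} therefore gives
\begin{equation}\label{eq:lclt}
p_\tau(x,y)\ge c\,\tau^{-d/2}\exp\big(-C|x-y|^2/\tau\big),\qquad|x-y|\le\tau^{2/3}.
\end{equation}

Let $g_x(y)=\sum_{j\ge0}(p_j(x,y)-N^{-1})$. This function has mean zero and satisfies $(I-P)g_x=\one_x-N^{-1}$. For $j<n$, the return probability $p_j(0,0)$ is the same as on $\Z^d$, where the lazy walk visits the origin $2G$ times on average. Using \eqref{eq:heat} for the remaining terms, we get, for neighbours $a,a'$,
\begin{equation}\label{eq:green}
g_a(a)=2G+O(n^{-1/2}),\qquad g_a(a')=g_a(a)-2(1-N^{-1}).
\end{equation}
Interpolating between $\ell^1$ and $\ell^\infty$ gives $\|p_j(x,\cdot)-N^{-1}\|_4\le Cj^{-9/8}$, and hence
\begin{equation}\label{eq:l4}
\|g_x\|_4\le C .
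\end{equation}

For $A\subset E$, write
\[
Q_A(h)=\langle h,(I-P_A)h\rangle=\frac1{4d}\sum_{xy\notin A}(h(x)-h(y))^2+\frac1{4d}\sum_{xy\in A}(h(x)+h(y))^2,
\]
and put $Q=Q_\emptyset$. If $h$ has mean zero, then
\begin{equation}\label{eq:poincare}
\|h\|_2^2\le Cn^2Q(h),\qquad\|h\|_\infty^2\le CQ(h).
\end{equation}
The first inequality is the spectral gap of $P$. The second follows from $h(x)=\langle h,(I-P)g_x\rangle$, the Cauchy--Schwarz inequality, and $Q(g_x)=g_x(x)$.

\subsection{Cuts and plaquettes}\label{sec:cuts}

We first prove \eqref{eq:cuts}. Join two edges if they lie on a common plaquette. A cut has an even number of edges on every plaquette. Every edge lies on $2d-2\ge4$ plaquettes, and two edges share at most one plaquette. So every connected component of a cut has at least five edges. There are at most $NC^j$ connected sets of $j$ edges. The sum in \eqref{eq:cuts} is therefore at most $\exp(N\sum_{j\ge5}(C|z|)^j)-1$, which tends to $0$.

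Every three-dimensional unit cube has an even number of faces in $F(A)$. The faces of such a cube are within distance $1$ of each other. Hence the same parity property holds for each cluster of $F(A)$.

\begin{lemma}\label{lem:local}
Let $\Gamma$ be a set of at most $K$ plaquettes such that every three-dimensional unit cube has an even number of faces in $\Gamma$. For large $n$, there is a set $A_\Gamma$ with $F(A_\Gamma)=\Gamma$ that has at most $M(K,d)$ edges, all within distance $K+4$ of $\Gamma$.
\end{lemma}

\begin{proof}
Each $1$-connected component of $\Gamma$ satisfies the hypothesis and lies in the interior of a lattice cube $\Lambda$ of side $K+4$. It is thus a mod $2$ cellular $2$-cocycle of the pair $(\Lambda,\partial\Lambda)$. Since $\Lambda$ is a ball of dimension $d\ne2$, we have $H^2(\Lambda,\partial\Lambda;\Z/2\Z)=0$. So the component equals $F(A)$ for some set $A$ of edges of $\Lambda$ that do not lie in $\partial\Lambda$. Take the symmetric difference of these sets over all components.
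\end{proof}

\section{Signed ground states: proof of Theorem~\ref{thm:ground}}\label{sec:ground}

Fix an edge $e=aa'$. Then $P_e=P-\frac1{2d}(\one_a\one_{a'}^{\mathsf T}+\one_{a'}\one_a^{\mathsf T})$. Define
\[
\kappa_n=\frac2{2d+g_a(a)+g_a(a')},\qquad\varphi=1-\frac{\kappa_n}2(g_a+g_{a'}).
\]
By \eqref{eq:green}, $\kappa_n=\kappa+O(n^{-1/2})$. The function $\varphi$ has mean one, and $\varphi(a)=\varphi(a')=d\kappa_n$. Substituting gives
\begin{equation}\label{eq:phi}
(I-P_e)\varphi=\kappa_n/N\quad\text{at every vertex}.
\end{equation}
In particular $\varphi>P\varphi$ away from $a$ and $a'$, so $\min\varphi=d\kappa_n$.

Any function $h$ with mean $\bar h$ can be written as $h=\bar h\varphi+w$, where $w$ has mean zero. By \eqref{eq:phi} there is no cross term, and
\begin{equation}\label{eq:split}
Q_e(h)=\kappa_n\bar h^2+Q_e(w).
\end{equation}
The endpoints of $e$ are joined by a path of three other edges, so $Q\le4Q_e$. By \eqref{eq:poincare}, it follows that
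\begin{equation}\label{eq:mean}
\bar h^2=1-O(n^{-1})\qquad\text{whenever }\|h\|_2^2=N\text{ and }Q_e(h)=O(1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:ground}]
Since $Q_e(\varphi)=\kappa_n$ and $\|\varphi\|_2^2\ge N$, we have $N\lambda(e)\le\kappa_n$. Applying \eqref{eq:split} and \eqref{eq:mean} to a minimizer gives $N\lambda(e)\ge\kappa_n-O(n^{-1})$. This proves (i). By symmetry, $\lambda(e)$ does not depend on $e$.

Now let $h$ minimize $Q_A$ subject to $\|h\|_2^2=N$. Replace $h$ by $|h|$, and replace $A$ by its symmetric difference with the edge boundary of $\{h<0\}$. This changes neither $Q_A(h)$ nor the class of $A$. We may thus assume $h\ge0$, and then
\begin{equation}\label{eq:extra}
N\lambda(A)=Q(h)+\frac1d\sum_{xy\in A}h(x)h(y)
\end{equation}
is a sum of nonnegative terms. If $A$ is not a cut, it contains some edge $e$, and the right side is at least $Q_e(h)$. This proves (ii).

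Under the hypothesis of (iii), $A$ contains a second edge $zz'$. Suppose that $N\lambda(A)<(1+\delta)\kappa$. Then \eqref{eq:split} and \eqref{eq:mean} give $Q_e(w)\le\delta\kappa+o(1)$. By \eqref{eq:poincare}, $\|w\|_\infty\le C\sqrt\delta+o(1)$. If $\delta$ is small, it follows that $h=\bar h\varphi+w\ge d\kappa/2$ everywhere. Now \eqref{eq:extra} gives
\[
N\lambda(A)\ge Q_e(h)+\frac{h(z)h(z')}d\ge\kappa-o(1)+\frac{d\kappa^2}4 .
\]
This is a contradiction if also $\delta<d\kappa/4$.
\end{proof}

\begin{remark}
The chain acts on functions of the form $\chi_A(\omega)h(x)$ through the matrix $P_A$. Theorem~\ref{thm:ground} therefore shows that its relaxation time is asymptotic to $(2G+d-1)N$.

If the two entries of $P$ at $e$ are set to zero instead of being negated, the same computation applies with $4d$ in place of $2d$ in the definition of $\kappa_n$. Thus the probability that $e$ has not been crossed decays at rate $(1+o(1))/((2G+2d-1)N)$. For $d=3$ we have $G\approx1.516$, which gives the exponent $0.69$ quoted in the introduction.
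\end{remark}

\section{Parities of the blocks: proof of Theorem~\ref{thm:bridges}}\label{sec:bridges}

Throughout this section $|A|\le M$ and $\eta=\tau^{-1/4}$. Put
\[
u_A=1-r_A,\qquad v_A=u_A\one\{u_A\le\eta\},
\]
with both functions set to zero where $p_\tau$ vanishes. The quantity $u_A(x,y)$ is twice the probability that a block from $x$ to $y$ crosses $A$ an odd number of times. Clearly
\begin{equation}\label{eq:rv}
|r_A|\le1-v_A\le e^{-v_A}.
\end{equation}
For a function $v$ on $V\times V$, write $[v]=\sum_{x,y}p_\tau(x,y)v(x,y)$.

\subsection{One block}

\begin{lemma}\label{lem:mass}
We have $[u_e]=\kappa\tau+O(\tau^{5/8})$ for every edge $e$. If $F(A)\ne\emptyset$, then $[u_A]\ge(\kappa-o(1))\tau$. If in addition $F(A)$ is not of the form $F(e)$, then $[u_A]\ge((1+\delta)\kappa-o(1))\tau$.
\end{lemma}

\begin{proof}
Since $[u_A]=N-\langle1,P_A^\tau1\rangle\ge N(1-(1-\lambda(A))^\tau)$, the two lower bounds follow from Theorem~\ref{thm:ground}.

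For $e=aa'$, we have $(I-P_e)1=(\one_a+\one_{a'})/(2d)$, and so
\[
[u_e]=\frac1{2d}\sum_{j<\tau}\big(P_e^j1(a)+P_e^j1(a')\big).
\]
By \eqref{eq:phi}, $P_e^j\varphi=\varphi+O(\tau/N)$ for $j<\tau$. By H\"older's inequality, \eqref{eq:heat} and \eqref{eq:l4},
\[
|P_e^j(1-\varphi)(x)|\le\|p_j(x,\cdot)\|_{4/3}\,\|1-\varphi\|_4\le C(j+1)^{-3/8}.
\]
Since $\varphi(a)=\varphi(a')=d\kappa_n$,\ summing over $j$ gives the first assertion.
\end{proof}

The next lemma says that the endpoints of a block rarely give much information about whether it crosses $A$. This is where transience enters.

\begin{lemma}\label{lem:trunc}
There is $\gamma\in(0,1/10)$ such that $[u_A]\le C\tau$ and $[u_A-v_A]\le C\tau^{1-\gamma}$, uniformly over $|A|\le M$.
\end{lemma}

\begin{proof}
For each of the at most $2M$ oriented edges $aa'$ of $A$, put
\[
q_{aa'}(x,y)=\frac1{2d}\sum_{j<\tau}p_j(x,a)\,p_{\tau-1-j}(a',y).
\]
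The probability of an odd number of crossings is at most the expected number of crossings. Hence $p_\tau u_A\le\sum q_{aa'}$. Each $q_{aa'}$ has total mass $\tau/(2d)$, which gives the first bound.

Let $\alpha>0$ be small, and write $q_{aa'}=q'+q''$. The part $q'$ keeps the terms for which
\[
\min\{j,\tau-1-j\}\ge\tau^{1-\alpha}\quad\text{and}\quad|x-a|,\,|y-a'|\le(\alpha\tau\log\tau)^{1/2}.
\]
By Azuma's inequality, $q''$ has total mass at most $C\tau^{1-c\alpha}$. By \eqref{eq:heat}, $q'\le C\tau^{1-d(1-\alpha)}$. By \eqref{eq:lclt}, $p_\tau\ge c\tau^{-d/2-C\alpha}$ wherever $q'\ne0$. Since $d\ge3$, we can fix $\alpha$ so that $q'\le\tau^{-1/3}p_\tau$ for large $n$.

Then $\sum q'\le\eta p_\tau/2$, where the sum is over the oriented edges of $A$. Thus $p_\tau u_A\le2\sum q''$ at every pair $(x,y)$ with $u_A>\eta$. Summing over these pairs gives the second bound.
\end{proof}

\subsection{Many blocks}

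\begin{lemma}\label{lem:conc}
Let $v:V\times V\to[0,\eta]$ satisfy $[v]\le C\tau$. Let $l\ge1$ and $\mu=l[v]/N$. For large $n$ and any starting point,
\[
\Prob\Big(\sum_{k<l}v(Y_k,Y_{k+1})\le(1-\tau^{-1/10})\mu\Big)\le2\exp\big(-\tau^{1/20}\mu/20\big).
\]
\end{lemma}

\begin{proof}
Put $\bar v(x)=\sum_yp_\tau(x,y)v(x,y)$ and $h=\sum_{k\ge0}(P^{k\tau}\bar v-[v]/N)$. Then $(I-P^\tau)h=\bar v-[v]/N$. By \eqref{eq:heat},
\[
\|h\|_\infty\le\eta+C[v]\tau^{-d/2}\le2\eta .
\]
Let $\alpha=\tau^{-1/10}/10$ and $\beta=\alpha/\eta$, and set $\psi=1-\beta(1-3\alpha)h$. Then $|\psi-1|\le2\alpha$ and $e^{-\beta v}\le1-\beta(1-\alpha)v$. Hence
\begin{align*}
\sum_yp_\tau(x,y)e^{-\beta v(x,y)}\psi(y)
&\le P^\tau\psi(x)-\beta(1-\alpha)(1-2\alpha)\bar v(x)\\
&\le\psi(x)-\beta(1-3\alpha)[v]/N\\
&\le\psi(x)\exp\big(-\beta(1-5\alpha)[v]/N\big).
\end{align*}
Iterating gives $\E\exp(-\beta\sum_{k<l}v(Y_k,Y_{k+1}))\le2e^{-\beta(1-5\alpha)\mu}$. By Markov's inequality, the probability in the lemma is at most $2e^{-5\alpha\beta\mu}$, which is the stated bound.
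\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bridges}]
For (ii), apply Lemma~\ref{lem:conc} to $v_A$ and the $l=m-\lfloor\eps m\rfloor$ blocks in question. We have $\kappa l\tau/N=(\frac{1-\eps}2+o(1))\log N$, and Lemmas~\ref{lem:mass} and \ref{lem:trunc} give the required lower bounds on $[v_A]$. The exceptional probability is smaller than any power of $N$. The assertion follows from \eqref{eq:rv}.

For (i), write
\[
W_e=\sum_{k<m}v_e(Y_k,Y_{k+1}),\qquad W'_e=\sum_{k<m}(u_e-v_e)(Y_k,Y_{k+1}).
\]
By the same two lemmas, $[v_e]=\kappa\tau(1+O(\tau^{-\gamma}))$. Since $t-m\tau=o(N)$, it follows that
\[
\mu:=m[v_e]/N=\kappa t/N+o(1),\qquad e^{-\mu}=(1+o(1))b .
\]
By Lemma~\ref{lem:conc}, outside an event of probability at most $N^{-1}$ we have $W_e\ge\mu-o(1)$ for every $e$. Then $\max_e|b_e|\le2b$ by \eqref{eq:rv}.

The law of $\sum_e(b_e-b)^2$ does not depend on the starting point, so we may start the walk from a uniform vertex. Then $\E W_e=\mu$, and the lower bound just proved gives
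\[
\E|W_e-\mu|=2\,\E(\mu-W_e)^+\to0 .
\]
Lemma~\ref{lem:trunc} gives $\E W'_e\le Cm\tau^{1-\gamma}/N\to0$.

In the product $b_e=\prod_k(1-u_e(Y_k,Y_{k+1}))$, the factors with $u_e\le\eta$ multiply to $\exp(-(1+O(\eta))W_e)$. The product of the other factors differs from $1$ by at most $W'_e$. Since $\eta\mu\to0$, we conclude that $b_e/b\to1$ in probability. All the $b_e$ have the same law, and $dNb^2=e^{-2s}$. Bounded convergence now gives
\[
\E\Big[\sum_e(b_e-b)^2;\ \max_e|b_e|\le2b\Big]\to0,
\]
which completes the proof.
\end{proof}

\section{Active plaquettes: proof of Theorem~\ref{thm:active}}\label{sec:active}

In this section constants depend only on $d$. Put $L=2\lfloor NK^{2/d-1}/4\rfloor$, and first start the walk from a uniform vertex. Let $Z$ be the number of $j<L/2$ such that $X_{2j}$ and $X_{2j+2}$ are opposite corners of one of the $K$ given plaquettes. For one plaquette and one $j$, this has probability $1/(2d^2N)$. Hence
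\[
\E Z=\frac{KL}{4d^2N}\ge cK^{2/d}.
\]
The plaquettes have at most $4K$ corners in total. By \eqref{eq:heat}, from any starting point, the expected number of visits to these corners in $L$ steps is at most
\[
1+\sum_{j\ge1}\min\{1,CKj^{-d/2}\}+\frac{4KL}N\le CK^{2/d}.
\]
The Markov property gives $\E Z^2\le CK^{2/d}\,\E Z$. Therefore $\Prob(Z>0)\ge(\E Z)^2/\E Z^2\ge c$.

For large $n$ we have $p_L\ge1/(2N)$ everywhere, by \eqref{eq:seam}. So, whatever the past, an interval of $2L$ steps that begins at an even time activates one of the plaquettes with probability at least $c/2$. The interval $[0,T]$ contains at least $K^{1-2/d}T/(2N)$ consecutive intervals of this kind, and the theorem follows. \qed

\section{Two dimensions: proof of Theorem~\ref{thm:planar}}\label{sec:planar}

Let $d=2$. We use two known facts about simple random walk on the torus, with times doubled to account for laziness.
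\begin{itemize}
\item The largest expected hitting time of a vertex is $(\frac4\pi+o(1))n^2\log n$; see \cite{AF}.
\item For every $\eps\in(0,1)$ there is $\alpha>0$ such that, with probability tending to $1$, some disc of radius $n^\alpha$ is unvisited at time $(1-\eps)t_*$. This is due to Dembo, Peres, Rosen and Zeitouni \cite{DPRZ}; see also \cite{PR}.
\end{itemize}

\emph{Lower bound.} We follow the argument of \cite{PR} for the lamplighter chain. By the second fact, with probability tending to $1$, the set $\omega_{\lfloor(1-\eps)t_*\rfloor}$ contains no edge of some square of side $\ell=\lfloor n^\alpha/2\rfloor$. The measure $\nu$ is invariant under adding the boundary of a plaquette, and the boundaries of the $\ell^2$ plaquettes of a square are linearly independent. So the same event has $\nu$-probability at most $n^22^{-\ell^2}\to0$.

\emph{Upper bound.} Fix a plaquette and one of its corners $z$. Let $T$ be the first time at which the plaquette is active. Each visit to $z$ is followed by activation within three steps with probability at least $1/64$: the walk holds once if the time is odd, and then moves to the opposite corner. After a failed attempt, the walk is within graph distance $3$ of $z$. By the commute time identity, it returns to $z$ in expected time $O(n^2)$. Thus, whatever the past, the expected remaining time until activation is at most some
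\[
H=\big(\tfrac4\pi+o(1)\big)n^2\log n .
\]
Since $T^k\le k\sum_{j<T}(T-j)^{k-1}$, induction gives Kac's moment bound $\E T^k\le k!\,H^k$. Hence $\E e^{(1-\beta)T/H}\le1/\beta$ for $0<\beta<1$.

Let $t_1$ be an even integer nearest to $(1+\eps/2)t_*$, so that $t_1/H=(2+\eps+o(1))\log n$. Taking $\beta$ small gives $\Prob(T>t_1)=o(n^{-2})$. So, with probability tending to $1$, every plaquette is active at time $t_1$.

Put $t_2=\lfloor(1+\eps)t_*\rfloor$. Condition on $X_{t_2}$ and on the positions at even times up to $t_1$. When all plaquettes are active, $\chi_A(\omega_{t_2})$ has conditional mean zero for every $A$ with $F(A)\ne\emptyset$. The only other nontrivial classes are those of the three nonempty unions of seams. Their conditional means are $o(1)$, by \eqref{eq:seam} applied to the last $t_2-t_1$ steps. By Parseval's identity, the conditional law of $\omega_{t_2}$ is within $o(1)$ of $\nu_{X_{t_2}}$ in total variation. Since $X_{t_2}$ is asymptotically uniform, $\dtv(t_2)\to0$. \qed

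\begin{thebibliography}{99}

\bibitem{AF} D. Aldous and J. A. Fill. \emph{Reversible Markov Chains and Random Walks on Graphs}. Unfinished monograph, 2002.

\bibitem{AGS} G. Arzhantseva, E. Guentner and J. \v{S}pakula. Coarse non-amenability and coarse embeddings. \emph{Geom. Funct. Anal.} 22 (2012), 22--36.

\bibitem{BLV} C. Bene\v{s}, G. F. Lawler and F. Viklund. Scaling limit of the loop-erased random walk Green's function. \emph{Probab. Theory Related Fields} 166 (2016), 271--319.

\bibitem{CGHT} A. Collevecchio, T. M. Garoni, T. Hyndman and D. Tokarev. The worm process for the Ising model is rapidly mixing. \emph{J. Stat. Phys.} 164 (2016), 1082--1102.

\bibitem{DDMP} A. Dembo, J. Ding, J. Miller and Y. Peres. Cut-off for lamplighter chains on tori: dimension interpolation and phase transition. \emph{Probab. Theory Related Fields} 173 (2019), 605--650.

\bibitem{DPRZ} A. Dembo, Y. Peres, J. Rosen and O. Zeitouni. Cover times for Brownian motion and random walks in two dimensions. \emph{Ann. of Math.} 160 (2004), 433--464.

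\bibitem{DGM} P. Diaconis, R. L. Graham and J. A. Morrison. Asymptotic analysis of a random walk on a hypercube with many dimensions. \emph{Random Structures Algorithms} 1 (1990), 51--72.

\bibitem{HJ} O. H\"aggstr\"om and J. Jonasson. Rates of convergence for lamplighter processes. \emph{Stochastic Process. Appl.} 67 (1997), 227--249.

\bibitem{Lawler} G. F. Lawler. The probability that planar loop-erased random walk uses a given edge. \emph{Electron. Commun. Probab.} 19 (2014), no. 51.

\bibitem{LL} G. F. Lawler and V. Limic. \emph{Random Walk: A Modern Introduction}. Cambridge University Press, 2010.

\bibitem{Luo} Y. Luo. Modulating flow polynomials and parity bias in homological walk counting. arXiv:2610.29773, 2026.

\bibitem{MP} J. Miller and Y. Peres. Uniformity of the uncovered set of random walk and cutoff for lamplighter chains. \emph{Ann. Probab.} 40 (2012), 535--577.

\bibitem{PR} Y. Peres and D. Revelle. Mixing times for random walks on finite lamplighter groups. \emph{Electron. J. Probab.} 9 (2004), 825--845.

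\bibitem{PS} N. Prokof'ev and B. Svistunov. Worm algorithms for classical statistical models. \emph{Phys. Rev. Lett.} 87 (2001), 160601.

\bibitem{Teyssier} L. Teyssier. Limit profile for random transpositions. \emph{Ann. Probab.} 48 (2020), 2323--2343.

\end{thebibliography}

\end{document}
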